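\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Qp}{\mathbf{Q}_p}\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\F}{\mathbf{F}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\Pone}{\mathbf{P}^1}\newcommand{\Fun}{\mathrm{F}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\fX}{\mathfrak{X}}
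\newcommand{\fM}{\mathfrak{M}}\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rhobar}{\overline{\rho}}\newcommand{\Wbar}{\overline{\cW}}
\newcommand{\fp}{\mathrm{fp}}\newcommand{\coh}{\mathrm{coh}}\newcommand{\red}{\mathrm{red}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}

\title[The categorical $p$-adic Langlands correspondence]{A short proof of the
categorical $p$-adic Langlands correspondence for $\GL_2(\Qp)$}
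\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\ge5$, Dotto, Emerton and Gee have embedded the derived category of smooth
$p$-power torsion representations of $\GL_2(\Qp)$, with fixed central character,
into Ind-coherent sheaves on a stack of $(\varphi,\Gamma)$-modules. We give a much
shorter proof of their theorem. The functor is built from the smallest open stable
submodule of $D\boxtimes\Pone$, and its full faithfulness is deduced from the
finite length case by generic freeness over the Hecke algebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview of our results}
Let $p\ge5$ be a prime. Let $\cO$ be the ring of integers of a finite extension
of $\Qp$, with uniformizer $\varpi$ and residue field $\F$, and let
$\zeta:\Qp^\times\to\cO^\times$ be a continuous character. On the automorphic side
we have the category $\cA$ of smooth representations of $G=\GL_2(\Qp)$ on torsion
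$\cO$-modules with central character $\zeta$. Its bounded complexes with finitely
presented cohomology form a stable $\infty$-category $D^b_\fp(\cA)$. On the Galois
side we have the Emerton--Gee stack $\cX$ of rank two \'etale
$(\varphi,\Gamma)$-modules with determinant $\zeta\varepsilon^{-1}$, where
$\varepsilon$ is the cyclotomic character. The purpose of this paper is to give a
new proof of the main theorem of \cite{DEG}.

\begin{thm}[Dotto--Emerton--Gee]\label{thm:main}
There is an exact, $\cO$-linear and fully faithful functor
$\Fun:D^b_\fp(\cA)\to D^b_\coh(\cX)$. It has amplitude $[-1,0]$, and it extends to
a colimit-preserving fully faithful functor $D(\cA)\to\Ind D^b_\coh(\cX)$.
\end{thm}

As in \cite{DEG}, we start from the theory of finite length representations, due
to Colmez, Pa\v{s}k\={u}nas and Johansson--Newton--Wang-Erickson. That theory
provides one embedding for each block. The problem is to find a single functor
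interpolating these embeddings, and to prove that it is fully faithful on
representations of infinite length.

\subsubsection*{Constructing the functor}
Let $D$ be a point of $\cX$ over a finite type algebra $B$. We use the
\emph{smallest} open $G$-stable submodule $L_B$ of Colmez's representation
$D\boxtimes\Pone$. It exists for elementary reasons, and its behaviour under base
change follows from its definition. When $B$ is finite, minimality also determines
$L_B$ in terms of the Galois representation, uniformly in all blocks. The
coinvariants $(L_B\otimes\pi)_G$ define a coherent sheaf on each thickening of
$\cX_\red$. We show that these sheaves are eventually constant, and we obtain
$\Fun$ by deriving their limit.

\subsubsection*{Establishing full faithfulness}
Consider the cone of $\RHom(\pi,\pi')\to\RHom(\Fun\pi,\Fun\pi')$. The blockwise
theory shows that it vanishes if $\pi'$ has finite length. If $\pi'$ is compactly
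induced from a Serre weight, with Hecke operator $T$, it follows that the
cohomology groups of the cone are vector spaces over $\F(T)$. It suffices to treat
$\pi$ of the same form. Then, after inverting one polynomial, each $\Ext$ group on
the left is finitely generated, and each one on the right is free. This leaves no
room for a nonzero $\F(T)$-vector space.

\subsubsection*{Relationship with other works}
Theorem~\ref{thm:main} was announced in \cite[\S7]{EGH}, and the only complete
proof that we know of is that of \cite{DEG}. Our proof uses no result of
\cite{DEG}, but it takes several ideas from that paper. These are: defining $\Fun$
by tensoring with a lattice in $D\boxtimes\Pone$; studying that lattice by
reduction to finite coefficients; comparing it with the kernels of \cite{JNWE}
through Colmez's map $\beta$; and controlling the Steinberg blocks by the
Artin--Rees lemma. The Steinberg case of Lemma~\ref{lem:acyclic} follows
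\cite[\S5.3]{DEG}. Lemma~\ref{lem:completion} is proved by a different method in
\cite[App.~C]{DEG}. Our divisibility argument is in the spirit of Quillen's lemma,
and of the use of Dixmier's lemma in \cite{DEGloc}.

The minimal submodule replaces the theory of $D^+$, $D^{\mathrm{nr}}$,
$D^\natural$ and $D^\sharp$ in families, together with the explicit base change
computations of \cite[\S4]{DEG}. The divisibility argument replaces the
localization theory of \cite{DEGloc}, Heyer's derived Jacquet functors, the local
models used to describe an open substack of $\cX_\red$, the theorems on formal
functions, and the gluing of Ind-Pro categories. Completed group rings of $G$ are
not needed either. We do not reprove the determination in \cite[\S5.3]{DEG} of the
scheme-theoretic supports attached to Serre weights, which is not part of the main
theorem.

\subsubsection*{A guide to the paper}
The results that we quote are stated in Sections~\ref{sec:background}
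and~\ref{subsec:EG}. The rest of Section~\ref{sec:stack} contains three
applications of the Herr complex. Section~\ref{sec:lattice} studies $L_B$, and
Section~\ref{sec:functor} constructs $\Fun$ and proves the theorem. A formal lemma
on completions is in the appendix.

\subsection{Notation and conventions}
We write $K=\GL_2(\Zp)$ and $Z$ for the centre of $G$, and we put
\[
t=\mat p001,\qquad s=\mat01p0,\qquad \gamma_a=\mat a001,\qquad n(b)=\mat1b01 .
\]
The reduction of $\varepsilon$ is $\omega$. A \emph{test ring} is a finite type
$\cO$-algebra in which $p$ is nilpotent. A \emph{finite} ring or representation is
one of finite cardinality.

Characters with values in $1+\varpi\cO$ are squares. After twisting $\cA$ and
$\cX$, we may therefore assume that $\zeta$ has finite order. Put
$\delta=\zeta^{-1}$. Passing to duals, we regard $\cX$ from now on as classifying
rank two modules $D$ together with an identification of $\wedge^2D$ with
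$\delta\varepsilon$. If $L$ is an $\cO[G]$-module with central character $\delta$
and $\pi\in\cA$, then $L\otimes_G\pi$ denotes the abstract coinvariants
$(L\otimes_\cO\pi)_G$.

All of our constructions commute with finite unramified extensions of $\cO$, as do
the $\Ext$ groups on both sides. We make such extensions freely when checking a
statement about one block, one point, or one polynomial.

\section{Background}\label{sec:background}

\subsection{Representation theory}
A \emph{Serre weight} is an irreducible smooth $\F$-representation $\sigma$ of
$KZ$ with central character $\zeta$. Put $\pi_\sigma=\cInd_{KZ}^G\sigma$. The
following results are due to Barthel--Livn\'e \cite{BL} and Breuil \cite{Br}. The
first three parts are collected in \cite[\S2.1]{DEGloc}, and the last is
\cite[Thm.~25]{BL}.

\begin{thm}\label{thm:BL}\leavevmode
\begin{enumerate}
\item $\End_G(\pi_\sigma)=\F[T]$, and $\pi_\sigma$ is free over this ring. If
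$f\ne0$, then $\pi_\sigma/f$ is admissible of finite length. Every nonzero
subrepresentation of $\pi_\sigma$ contains $f\pi_\sigma$ for some $f\neq0$.
\item For $\lambda\in\F$, the representation $\pi_\sigma/(T-\lambda)$ is
irreducible and infinite-dimensional, unless $\dim\sigma\in\{1,p\}$ and
$\lambda^2=\zeta(p)$. It is supersingular exactly when $\lambda=0$. If
$\dim\sigma=1$ and $\lambda^2=\zeta(p)$, it is a nonsplit extension of a character
by a twist of the Steinberg representation $\mathrm{St}$.
\item The weights of dimensions $1$ and $p$ come in pairs $\sigma_0,\sigma_1$,
with $\dim\sigma_0=1$ and $\pi_{\sigma_1}\subset\pi_{\sigma_0}$.
\item If $\dim\sigma>1$, then $\pi_\sigma[1/T]$ is parabolically induced from a
smooth character with values in $\F[T^{\pm1}]^\times$.
\end{enumerate}
\end{thm}

A finitely generated object of $\cA$ is a quotient of some $\cInd_{KZ}^GV$ with
$V$ finite. By (1), it therefore has a finite filtration in which each graded
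piece is either of finite length or some $\pi_\sigma$. In particular $\cA$ is
locally Noetherian, its finitely presented objects form the abelian category
$\cA^\fp$ of Noetherian objects, and $D^b_\fp(\cA)=D^b(\cA^\fp)$
\cite[Thm.~15.3.1]{KS}.

\subsection{Colmez's constructions}
An \'etale $(\varphi,\Gamma)$-module over a test ring $B$ is understood to be
finitely generated and projective over $B((X))$. We also use the modules $\bD(V)$
that Fontaine attaches to representations $V$ of $G_{\Qp}$ on finite
$\cO$-modules, and we say that these have \emph{finite length}. In both cases the
monoid $P^+=\mat{\Zp\setminus\{0\}}{\Zp}01$ acts, with $t$, $\gamma_a$ and $n(b)$
acting by $\varphi$, $\Gamma$ and $(1+X)^b$. The operator $\psi$ satisfies
$\psi(\varphi(f)z)=f\psi(z)$ and
\begin{equation}\label{eq:partition}
\textstyle\sum_{k=0}^{p-1}n(k)\,\varphi\psi\,n(-k)=1 .
\end{equation}
For $m\ge1$, define an operator
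\begin{equation}\label{eq:w}
w_m=\sum_{0<i<p^m,\ p\nmid i}\delta(i)\,n(1/i)\,\gamma_{-1/i^2}\,
\varphi^m\psi^m\,n(-i).
\end{equation}

\begin{thm}[{\cite[\S II.1, Thm.~II.1.4, Prop.~II.1.8]{Co}}]\label{thm:box}
Let $D$ have finite length. Then $w=\lim_mw_m$ exists, and there is a
representation $\Omega(D)=D\boxtimes_\delta\Pone$ of $G$, with central character
$\delta$, which has the following properties.
\begin{enumerate}
\item $\Omega(D)=D\oplus sD$, and $P^+$ acts on the first summand as above. The
projection $r:\Omega(D)\to D$ satisfies $r\,t^{-1}=\psi\,r$.
\item Each $g\in G$ acts by a $2\times2$ matrix whose entries are noncommutative
polynomials over $\cO$ in $\varphi$, $\psi$, $w$, the $\gamma_a$ and the $n(b)$.
These polynomials do not depend on $D$.
\end{enumerate}
\end{thm}

For $\pi\in\cA$ of finite length, with Pontryagin dual $W=\pi^\vee$, let $\bV(W)$
be the Galois representation attached to Colmez's $(\varphi,\Gamma)$-module
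$\bD(\pi)$. The functor $\bV$ is covariant and exact in $W$, and it kills exactly
the finite $W$. It is the twist by $\delta$ of the functor $\check{\bV}$ of
\cite{Pa1}.

\begin{thm}[{\cite[Thm.~IV.4.7]{Co}, \cite[Prop.~III.44, Thm.~III.45]{CD}}]
\label{thm:beta}
There is a continuous $G$-equivariant map $\beta:W\to\Omega(\bD(\bV(W)))$, natural
in $W$. Its image is open. Its kernel is $W^{\SL_2(\Qp)}$, which is the largest
finite subrepresentation of $W$.
\end{thm}

\subsection{Morita theory for blocks}\label{subsec:blocks}
Let $\rhobar$ be a semisimple two-dimensional $\F$-representation of $G_{\Qp}$
with determinant $\delta\omega$ and absolutely irreducible constituents. After
extending $\F$, every block of locally finite objects of $\cA$ decomposes into
blocks attached to such $\rhobar$. The supersingular representations belong to the
irreducible $\rhobar$. We call $\rhobar$ \emph{Steinberg} if its block contains a
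character of $G$. There are at most four Steinberg $\rhobar$ over $\overline\F_p$.

The following objects depend on $\rhobar$, which we omit from the notation. Let
$(S,\fm)$ be the pseudodeformation ring of $\rhobar$ with determinant
$\delta\varepsilon$, and let $\widetilde S$ be the universal Cayley--Hamilton
algebra over $S$. Let $\mathfrak C$ be the category of Pontryagin duals of objects
of the block.

\begin{thm}[Pa\v{s}k\={u}nas]\label{thm:Pas}
There is a projective generator $P$ of $\mathfrak C$, and an idempotent $e$ in
$E=\End(P)$, with the following properties.
\begin{enumerate}
\item $E$ has centre $S$, is finitely generated over $S$, and has finite global
dimension. The functor $\Hom(P,-)$ identifies $\mathfrak C$ with the category of
compact right $E$-modules. On finitely generated modules, its inverse is
$-\otimes_EP$.
\item $P^\vee$ is injective in $\cA$.
\item $eP$ has no nonzero finite quotient. There is an isomorphism of $S$-algebras
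$eEe\cong\widetilde S^{\mathrm{op}}$ under which $\Hom(eP,-)\cong\bV$ on objects
of finite length.
\item $e=1$ unless $\rhobar$ is Steinberg. In that case, $(1-e)P$ is the
projective envelope of the dual of the character in the block.
\end{enumerate}
\end{thm}

See \cite[Thm.~1.5, Cor.~5.18, \S\S6, 8--10]{Pa1}, together with
\cite[Thm.~1.4, \S1.1]{PT} and \cite[\S\S4--5]{JNWE} for this formulation. For
$\pi\in\cA^\fp$, put
\[
M(\pi)=P\otimes_G\pi=\Hom_G(\pi,P^\vee)^\vee .
\]
The second equality reduces to the case $\pi=\cInd_{KZ}^GV$. There it holds
because $K$ is topologically finitely generated, so that the abstract
$K$-coinvariants of a compact module are already Hausdorff.

The functor $M$ is exact by (2). Its values are finitely generated left
$E$-modules, by Nakayama's lemma and the admissibility of irreducible
representations. It identifies the finite length objects of the block with the
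finite length $E$-modules, and for such objects $eM(\pi)$ is dual to
$\bV(\pi^\vee)$. Since $P^\vee$ is locally finite, we have
\begin{equation}\label{eq:Mlimit}
M(\pi)=\varprojlim M(\pi'),
\end{equation}
where $\pi'$ runs over the finite length quotients of $\pi$ in the block.

\begin{thm}\label{thm:weights}
Let $\sigma$ be a Serre weight.
\begin{enumerate}
\item \textup{(\cite[Lem.~1.5.9]{Ki})} There is a character
$\eta:G_{\Qp}\to\F^\times$ with the following property. For $\lambda\ne0$ and
$m\ge1$, the module $\bV((\pi_\sigma/(T-\lambda)^m)^\vee)$ is free of rank one
over $\F[T]/(T-\lambda)^m$, and $G_{\Qp}$ acts by $\eta$ times the unramified
character taking geometric Frobenius to $T^{-1}$.
\item \textup{(\cite[Cor.~6.5]{Pa2})} Suppose that $\rhobar$ is irreducible, so
that $S$ is its universal deformation ring with fixed determinant. Then $S$ acts
on $M(\pi_\sigma)$ through a quotient which, after twisting by a fixed continuous
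character, is a crystalline deformation ring with fixed Hodge--Tate weights.
\end{enumerate}
\end{thm}

\subsection{The correspondence for one block}\label{subsec:JNWE}
Let $\fX$ be the finite type algebraic stack over $S$ which classifies rank two
representations of the Cayley--Hamilton algebra $\widetilde S$ with trivialized
determinant. Let $\fX_n$ be the vanishing locus of $\fm^n$. By
\cite[Thm.~3.8]{WE}, $\varinjlim\fX_n$ is the stack of Galois representations over
test rings with determinant $\delta\varepsilon$ and residual semisimplification
$\rhobar$, and $\rhobar$ is the only closed point of $\fX$. The universal bundle
$\cV$ on $\fX$ has a left action of $\widetilde S$, that is, a right action of
$eEe$.

\begin{thm}[Johansson--Newton--Wang-Erickson]\label{thm:JNWE}
There is a coherent sheaf $\cW$ on $\fX$, with a right action of $E$ extending
that of $S$, and an $eEe$-linear identification $\cW e=\cV$, such that the
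following hold.
\begin{enumerate}
\item The map $E^{\mathrm{op}}\to\RHom(\cW,\cW)$ is an isomorphism. Hence
$\Phi=\cW\otimes_E^L-$ is a fully faithful functor from the bounded derived
category of finitely generated $E$-modules to $D^b_\coh(\fX)$.
\item $\cW$ is a quotient of a finite direct sum of copies of $\cV$, and is also a
subsheaf of such a sum.
\item If $\pi$ is irreducible and infinite-dimensional, then $\Phi M(\pi)$ is
concentrated in degree zero. If $\xi$ is a character in the block, then
$\Phi M(\xi)[-1]$ and $\Phi M(\xi\otimes\mathrm{St})$ are line bundles on the same
integral closed substack of $\fX$.
\end{enumerate}
\end{thm}

\begin{proof}
We explain how to read this off from \cite{JNWE}. There it is shown that
$\widetilde S\cong\RHom(\cV,\cV)$ in every case
\cite[Thms.~3.1.1, 3.2.3, 3.3.1, 3.5.1]{JNWE}. Outside the Steinberg case we take
$\cW=\cV$. In the Steinberg case we take their kernel $X^*=\cV\oplus Q^*$, where
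$Q^*$ is the image of a map $\cV^{\oplus2}\to\cV$, and $e$ acts as the projector
to $\cV$ \cite[\S\S3.5, 5.5]{JNWE}. Part (3) is computed in \cite[\S5]{JNWE}; see
in particular Proposition~5.5.3 there.

There is no need to compare normalizations in the Steinberg case. The given action
of $eEe$ on $\cV$ differs from the tautological one by an $\cO$-algebra
automorphism of $\widetilde S=\End(\cV)$. Here $\widetilde S$ is an order in
$M_2(\operatorname{Frac}S)$ with centre $S$, so this automorphism preserves $S$
and commutes with the determinant. It thus induces an automorphism of $\fX$, and
transporting $\cW$ by it makes the two actions agree. The two actions of $S$ on
$\cW$ then agree as well, because $\cV$ generates $\cW$ over $E$ by (1) and (2).
\end{proof}

Choose generators $b_1,\dots,b_d$ of $Ee$ over $S$. By (1) and (2) we have maps
\begin{equation}\label{eq:iota}
\cV\otimes_{eEe}eE\twoheadrightarrow\cW\overset{\iota}{\hookrightarrow}
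\cV^{\oplus d},\qquad\iota(z)=(zb_i)_i .
\end{equation}
Given $\Spec B\to\fX$, we denote pullbacks by a subscript $B$, and we put
\[
\Wbar_B=\cW_B/\ker\iota_B .
\]
This is the quotient of $\cV_B\otimes_{eEe}eE$ by its largest $E$-submodule killed
by $e$. If $\rhobar$ is not Steinberg, then $\Wbar_B=\cW_B=\cV_B$.

\section{The moduli stack of
\texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}\label{sec:stack}

\subsection{Results of Emerton and Gee}\label{subsec:EG}
The stack $\cX$ is affine and finitely presented over the stack of all rank two
\'etale $(\varphi,\Gamma)$-modules, so the results of \cite{EG} give the
following.

\begin{thm}\label{thm:EG}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Thm.~1.2.1, \S3.2]{EG})} $\cX$ is a Noetherian formal
algebraic stack with affine, finitely presented diagonal, and $\cX_\red$ has
finite type over $\F$.
\item \textup{(\cite[Lem.~5.1.2, Thm.~5.1.22]{EG})} Over a test ring, the Herr
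complex of $D_1^\vee\otimes D_2$ is perfect of amplitude $[0,2]$, and its
formation commutes with base change of test rings. Its $H^0$ and $H^1$ are
$\Hom(D_1,D_2)$ and $\Ext^1(D_1,D_2)$. Over a finite ring it computes Galois
cohomology.
\item \textup{(\cite[Thm.~6.7.2]{EG})} Fontaine's functor $\bD$ defines
monomorphisms $\fX_n\to\cX$.
\item \textup{(\cite[Prop.~4.8.10, Thm.~4.8.12]{EG})} Consider the points of $\cX$
over finite $\F$-algebras which come from a fixed twist of a fixed crystalline
deformation ring. They all lie in one closed algebraic substack of $\cX$.
\end{enumerate}
\end{thm}

In (3), $\bD$ is given by the usual formula
$\bD(V)=(V((X))\otimes_{\mathbf A}\mathbf A^{\mathrm{nr}})^{\ker\varepsilon}$,
where $\mathbf A$ is the $p$-adic completion of $\Zp((X))$. In particular, an
$\cO$-linear Galois equivariant map $V_0\to V$ from a finite module induces a
continuous map $\bD(V_0)\to\bD(V)$.

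Let $\cX_n$ be the closed algebraic substack cut out by the $n$th power of the
ideal of $\cX_\red$. By definition, $\Coh(\cX)=\varinjlim\Coh(\cX_n)$ and
$D^b_\coh(\cX)=\varinjlim D^b_\coh(\cX_n)$. The latter category is
$D^b(\Coh(\cX))$, by \cite[Thm.~C.1]{HNR}. We fix a smooth cover $\Spf A\to\cX$,
with $A$ Noetherian and complete for the ideal $I$ defining the preimage of
$\cX_\red$.

\subsection{Stacks of Galois representations}

\begin{lem}\label{lem:completion}
The map $\varinjlim\fX_n\to\cX$ is the completion of $\cX$ along a closed subset.
In particular, each $\fX_n$ is a closed substack of $\cX$.
\end{lem}

\begin{proof}
Let $C$ be the Herr complex of $\bD(\rhobar)^\vee\otimes D$ on $\cX_\red$, where
$D$ is the universal module. Let $\Sigma$ be the closed set of points at which the
derived fibre of $C$ has nonzero $H^0$. Since the determinant is fixed, the finite
type points of $\Sigma$ are the representations with semisimplification $\rhobar$.
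So $\fX_n$ maps into $\Sigma$. We must show that every map $\Spec B\to\cX$ from a
test ring, with image in $\Sigma$, factors through some $\fX_n$.

Let $\widehat B$ be the completion of $B$ at a maximal ideal $\fn$. Fontaine's
equivalence gives a Galois representation $\rho$ over $\widehat B$, and hence a
map $S\to\widehat B$. Let $B'$ be a quotient of $\widehat B$ which is a domain.
Its generic point maps to $\Sigma$, so
\[
0\ne H^0(C\otimes B')=\varprojlim\nolimits_kH^0(C\otimes B'/\fn^k)
=\Hom_{G_{\Qp}}(\rhobar,\rho\otimes B').
\]
Thus $\rho\otimes\operatorname{Frac}B'$ contains a constituent of $\rhobar$, and
so it has the same trace as $\rhobar$. It follows that $\fm$ maps into the
nilradical of $\widehat B$, so that $\fm^n\widehat B=0$ for some $n$.

The finite type monomorphism $\Spec B\times_\cX\fX_n\to\Spec B$ now has a section
over every $B/\fn^k$. It is therefore \'etale at the point above $\fn$, and so it
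is an isomorphism over a neighbourhood of $\fn$. By quasi-compactness, one value
of $n$ works on all of $\Spec B$.
\end{proof}

Every closed point $x$ of $\cX$ is thus given by some $\rhobar$, after extending
$\F$. Choose a maximal ideal of $A$ above $x$, and let $(R,\fn)$ be the completion
of $A$ there. We call the pullback of a coherent sheaf to $R$ its \emph{completed
stalk} at $x$. A coherent sheaf on $\cX$ vanishes if all of its completed stalks
do.

The Galois representation over $R$ defines a map $\Spec R\to\fX$. By
Lemma~\ref{lem:completion}, $R/\fm^nR$ is a completed local ring of a smooth chart
of $\fX_n$ for every $n$. Hence $\Spec R\to\fX$ is flat, by the local criterion
for flatness.

\subsection{Families of extensions}
Fix a character $\eta:G_{\Qp}\to\F^\times$. Let $\chi_T$ be the rank one \'etale
$(\varphi,\Gamma)$-module over $\F[T^{\pm1}]$ obtained from $\bD(\eta)$ by
multiplying $\varphi$ by $T^{-1}$, and put
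$\chi'_T=\bD(\delta\omega)\otimes\chi_T^{-1}$. If $\lambda$ is a unit in a finite
$\F$-algebra, then $\chi_\lambda$ is an unramified twist of $\eta$, normalized as
in Theorem~\ref{thm:weights}(1).

\begin{lem}\label{lem:bounded-ext}
There is an $n$ such that, for every unit $\lambda$ of every finite $\F$-algebra,
every extension of $\chi_\lambda$ by $\chi'_\lambda$ is a point of $\cX_n$.
\end{lem}

\begin{proof}
Represent the Herr complex of $\chi_T^{-1}\chi'_T$ by a complex of finitely
generated free $\F[T^{\pm1}]$-modules. Its $1$-cocycles are represented by an
affine scheme of finite type, which carries a tautological extension. This scheme
maps to some $\cX_n$, and every extension in the statement is pulled back from it.
\end{proof}

Choose a nonzero $h\in\F[T]$ which vanishes at $0$, and at the finitely many
$\lambda\in\overline\F_p^\times$ for which
$\chi_\lambda/\chi'_\lambda\in\{1,\omega^{\pm1}\}$.

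\begin{lem}\label{lem:affine}
Let $\cY$ be an algebraic stack of finite type over $\F[T,1/h]$, with an affine
morphism $\cY\to\cX$. Suppose that for each point $y$ of $\cY$ over a finite
field, the corresponding Galois representation $\rho_y$ surjects onto
$\chi_{T(y)}$. Then coherent sheaves on $\cY$ have no higher cohomology.
\end{lem}

\begin{proof}
Filtering by powers of the nilradical, we may assume that $\cY$ is reduced. Each
space $\Hom(\rho_y,\chi_{T(y)})$ has dimension one, because
$\chi_{T(y)}\ne\chi'_{T(y)}$. So the first differential of the Herr complex of
$D^\vee\otimes\chi_T$, locally represented by vector bundles in degrees $[0,2]$,
has locally constant rank. Hence $\Hom(D,\chi_T)$ is a line bundle whose formation
commutes with base change. Let $\cY'\to\cY$ be the $\mathbf G_m$-torsor of its
generators. On $\cY'$ we have a map $D\to\chi_T$ which is nonzero at every finite
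type point.

This map is surjective. Indeed, on a chart $\Spec B$, trivialize $\chi_T$ by a
basis vector on which $\varphi$ acts by a unit of $B$. The image is then an ideal
$\mathfrak a\subset B((X))$. Since $D$ is \'etale and $\varphi(X)=X^p$, we have
$\mathfrak a=\bigoplus_{i=0}^{p-1}X^i\varphi(\mathfrak a)$. So $\mathfrak a$ is
stable under the operators $\sum a_jX^j\mapsto\sum a_{pj+i}X^j$. It follows that
the ideal of constant terms of $\mathfrak a\cap B[[X]]$ contains every coefficient
of every element of $\mathfrak a$. This ideal lies in no maximal ideal of $B$, and
so $\mathfrak a$ contains a unit.

Using the determinant, we see that $D$ is an extension of $\chi_T$ by $\chi'_T$
over $\cY'$. By the choice of $h$ and Tate duality, the Herr complex of
$\chi_T^{-1}\chi'_T$ over $\F[T,1/h]$ is a vector bundle placed in degree one. Its
total space $U$ is an affine scheme representing such extensions, so that
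$\cY'\to\cX$ factors through $U$. Both $\cY'\to\cX$ and $U\to\cX$ are affine
morphisms, and therefore so is $\cY'\to U$. Thus $\cY$ is the quotient of an
affine scheme by $\mathbf G_m$, which proves the lemma.
\end{proof}

\section{The minimal submodule of
\texorpdfstring{$D\boxtimes\Pone$}{D box P1}}\label{sec:lattice}

Throughout this section, $B$ is a test ring and $D$ is a $B$-point of $\cX$.

\subsection{The representation in families}
A \emph{lattice} in a finitely generated $B((X))$-module is a finitely generated
$B[[X]]$-submodule which spans it. The lattices form a basis of neighbourhoods of
zero. A subset is \emph{bounded} if it lies in a lattice.

\begin{lem}\label{lem:lattices}
There are $\Gamma$-stable lattices $\fN\subset\fM$ in $D$, with $\fN$ as small and
$\fM$ as large as we please, such that:
\begin{enumerate}
\item $\varphi(\fN)\subset\fN$, and every lattice contains $\varphi^m(\fN)$ for
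large $m$;
\item $\psi(\fM)\subset\fM$, and every lattice is carried into $\fM$ by $\psi^m$
for large $m$.
\end{enumerate}
The same properties hold for the lattices that $\fN$ and $\fM$ generate in any
base change of $D$.
\end{lem}

\begin{proof}
Put $Y=X^q$, where $q$ is a power of $p$ so large that $\varphi(Y)=Y^p$. Since
$\Gamma$ is compact, there is a $\Gamma$-stable lattice $\fM_0$. Choose $c$ such
that $\varphi(\fM_0)$ and $\psi(\fM_0)$ lie in $Y^{-c}\fM_0$. For $\psi$ this is
possible because $\fM_0$ is finitely generated over $\varphi(B[[X]])$. Then
\[
\varphi(Y^k\fM_0)\subset Y^{pk-c}\fM_0,\qquad
\psi(Y^{-pk}\fM_0)\subset Y^{-k-c}\fM_0,
\]
and these inclusions persist after base change. Take $\fN=Y^k\fM_0$ and
$\fM=Y^{-k}\fM_0$ with $k$ large.
\end{proof}

\begin{lem}\label{lem:action}
The conclusions of Theorem~\ref{thm:box} hold for $D$. They define an action of
$G$ on $\Omega_B=D\oplus sD$ by continuous $B$-linear operators. This action is
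compatible with base change, and with continuous morphisms to $D$ from
$(\varphi,\Gamma)$-modules of finite length.
\end{lem}

\begin{proof}
We first prove that the $w_m$ converge, by the argument of \cite[Lem.~V.1.2]{Co0}.
Let $z\in\fM$. For $0<j<p^{m+1}$ prime to $p$, put
$z_j=\psi^{m+1}n(-j)z\in\fM$, let $i$ be the least positive residue of $j$ modulo
$p^m$, and put $b_j=-(j-i)^2/(p^{m+1}i^2j)\in p^{m-1}\Zp$. In $P^+$ we have
\[
n(1/i)\,\gamma_{-1/i^2}\,n(j-i)\,t^{m+1}
=n(1/j)\,t^{m+1}\,n(b_j)\,\gamma_{-1/i^2}.
\]
For large $m$ we also have $\delta(i)=\delta(j)$ in $B$. Inserting
\eqref{eq:partition} between $\varphi^m$ and $\psi^m$ in \eqref{eq:w}, we find
that
\[
(w_{m+1}-w_m)z=\sum_j\delta(j)\,n(1/j)\,\varphi^{m+1}
\bigl((\gamma_{-1/j^2}-n(b_j)\gamma_{-1/i^2})z_j\bigr).
\]
An open subgroup of $\mat{\Zp^\times}{\Zp}01$ acts trivially on the finitely
generated discrete $B$-module $\fM/\fN$. So the sum lies in $\fN$ for all large
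$m$, uniformly in $z$. Hence the $w_m$ converge uniformly on every lattice, and
their limit $w$ is continuous.

We now let each $g$ act by the matrix of Theorem~\ref{thm:box}(2). The
compatibilities are clear from these formulas. The group law and the identities of
Theorem~\ref{thm:box}(1) hold over every finite quotient $B/J$ of $B$. They
therefore hold over $B$, because $D$ embeds into $\prod_JD/JD$.
\end{proof}

\begin{defn}
Let $L_B$ be the $B[G]$-submodule of $\Omega_B$ generated by $\fN$.
\end{defn}

The submodule $L_B$ is open, as it contains $\fN\oplus s\fN$. Any open $G$-stable
$B$-submodule of $\Omega_B$ contains $t^m\fN=\varphi^m(\fN)$ for some $m$, and so
it contains $L_B$. Thus \emph{$L_B$ is the smallest open $G$-stable $B$-submodule
of $\Omega_B$}. In particular it does not depend on $\fN$.

\subsection{Comparison with Galois representations}

\begin{prop}\label{prop:finite}
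Suppose that $\Spec B\to\cX$ factors through $\fX_m$. Then there is a
$B[G]$-linear map
\[
\beta_B:\cV_B\otimes_{eEe}eP\to L_B,
\]
compatible with base change. If $B$ is finite, then $\beta_B$ induces an
isomorphism $\Wbar_B\otimes_EP\cong L_B$, and $L_B$ is compact.
\end{prop}

\begin{proof}
The object $eP/\fm^m eP$ has finite length, and $\bV$ takes it to
$\widetilde S/\fm^m$. Each $v\in\cV_B$ gives an orbit map
$\widetilde S/\fm^m\to\cV_B$. We define $\beta_B(v\otimes-)$ to be the continuous
map
\[
eP\to eP/\fm^meP\xrightarrow{\ \beta\ }\Omega(\bD(\widetilde S/\fm^m))\to\Omega_B.
\]
This is $B$-linear in $v$, and it is $eEe$-balanced by the naturality of $\beta$.
The preimage of $L_B$ in $eP$ is open and $G$-stable. It is all of $eP$, since
$eP$ has no nonzero finite quotient.

Suppose that $B$ is finite. Then $W=\cV_B\otimes_{eEe}eP$ has finite length,
$\bV(W)=\cV_B$, and by naturality $\beta_B$ is the map $\beta$ attached to $W$. By
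Theorem~\ref{thm:beta} its image is compact and open, so it equals $L_B$ by
minimality. Its kernel is the largest subobject of $W$ killed by $\bV$. Under
Morita equivalence, this is the largest submodule of $\cV_B\otimes_{eEe}eE$ killed
by $e$.
\end{proof}

\subsection{Boundedness and base change}

\begin{prop}\label{prop:L}\leavevmode
\begin{enumerate}
\item $L_B$ is bounded in $\Omega_B\cong D\oplus D$.
\item If $B\to B'$ is a map of test rings, then $L_{B'}$ is the closure of the
$B'$-span of the image of $L_B$.
\item If $J$ is an ideal of $B$, then the maps $L_B\to L_{B/J^k}$ are surjective.
There is a $c$ such that their kernels lie in $J^{k-c}L_B$ for all $k\ge c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $B'$ be a finite local quotient of $B$. Then $L_{B'}$ is bounded by
Proposition~\ref{prop:finite}. For large $m$, Lemma~\ref{lem:lattices} therefore
shows that
\[
r(L_{B'})=r(t^{-m}L_{B'})=\psi^mr(L_{B'})
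\]
lies in the image of $\fM$. Write $D$ as a direct summand of $B((X))^l$, and
choose $k$ with $\fM\subset X^{-k}B[[X]]^l$. For $i<-k$, the coefficient of $X^i$
in an element of $r(L_B)$ vanishes in every such $B'$, and so it is zero. Thus
$r(L_B)$ is bounded, and $L_B\subset r(L_B)\oplus s\,r(L_B)$.

(2) The closure in question is $G$-stable. It is open, since it contains the
lattice generated by $\fN\oplus s\fN$. So it contains $L_{B'}$. The reverse
inclusion holds because $L_{B'}$ is closed and contains the image of $\fN$.

(3) Surjectivity is clear from the definition, and the kernel is
$L_B\cap J^k\Omega_B$. By (1), there is a free lattice $\fM'$ in $B((X))^{2l}$
containing $L_B$, and the kernel lies in $L_B\cap J^k\fM'$. As $L_B$ is open and
bounded, it is a $B[[X^a]]$-submodule of $\fM'$ for large $a$. Now apply the
Artin--Rees lemma over the Noetherian ring $B[[X^a]]$.
\end{proof}

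\section{The functor}\label{sec:functor}

\subsection{Sheaves on algebraic substacks}
For a point of $\cX$ over a test ring $B$, and for $\pi\in\cA^\fp$, put
\[
F_B(\pi)=L_B\otimes_G\pi .
\]
This is a right exact functor of $\pi$.

\begin{lem}\label{lem:FB}
The $B$-module $F_B(\pi)$ is finitely generated, and its formation commutes with
flat base change of test rings. If $J$ is an ideal of $B$, then
$F_B(\pi)\to F_{B/J}(\pi)$ is surjective, and the $J$-adic completion of
$F_B(\pi)$ is $\varprojlim_kF_{B/J^k}(\pi)$.
\end{lem}

\begin{proof}
The second sentence follows from Proposition~\ref{prop:L}(3). For the first, right
exactness reduces us to the case $\pi=\cInd_{KZ}^GV$ with $V$ finite. Then
$F_B(\pi)=(L_B\otimes V)_K$. Choose $m$ such that $n(p^m)$ and $s\,n(p^m)s^{-1}$
act trivially on $V$. Since $n(p^m)-1$ acts on $D$ by the unit $\varphi^m(X)$ of
$B((X))$, the submodule
\[
U=\varphi^m(X)\fN\oplus s\,\varphi^m(X)\fN\subset L_B
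\]
is a lattice, and $U\otimes V$ maps to zero in $F_B(\pi)$. So $F_B(\pi)$ is the
quotient of $(L_B/U)\otimes V$ by the images of the elements $(k-1)(z\otimes v)$,
for $k\in K$, $z\in L_B$ and $v\in V$. It is finitely generated because $L_B$ is
bounded.

Let $B\to B'$ be flat, and let $U'\subset\Omega_{B'}$ be the lattice generated by
$U$. Then $\Omega_{B'}/U'=(\Omega_B/U)\otimes_BB'$. By flatness and
Proposition~\ref{prop:L}(2), we have $L_{B'}/U'=(L_B/U)\otimes_BB'$. For fixed $k$
and $v$, the image of $(k-1)(z\otimes v)$ in the discrete module
$(L_{B'}/U')\otimes V$ is continuous in $z$. So the relations over $B'$ are
spanned by those over $B$, again by Proposition~\ref{prop:L}(2).
\end{proof}

By smooth descent, we obtain a coherent sheaf $F_\cZ(\pi)$ on every closed
algebraic substack $\cZ\subset\cX$. For $\cZ\subset\cZ'$ there is a natural
surjection $F_{\cZ'}(\pi)\to F_\cZ(\pi)$.

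\subsection{Completion at closed points}
Let $x$ be a closed point of $\cX$, with associated ring $(R,\fn)$, and put
\[
M_x(\pi)=\cW_R\otimes_EM(\pi).
\]
This is a finitely generated $R$-module.

\begin{prop}\label{prop:stalk}
Let $(\cZ_m,J)$ be either $(\cX_m,IR)$ or $(\fX_m,\fm R)$. The completed stalk of
$F_{\cZ_m}(\pi)$ at $x$ is a quotient of $M_x(\pi)$, compatibly with inclusions
among these substacks and with the maps $\beta_B$. There is a $c$ such that the
kernel lies in $J^{m-c}M_x(\pi)$ for all $m\ge c$. If $x$ is not Steinberg, we can
take $c=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:FB} and Proposition~\ref{prop:finite}, the completed stalk is
\[
\varprojlim\nolimits_k\bigl(\Wbar_{R/(J^m+\fn^k)}\otimes_EM(\pi)\bigr)
=\Wbar_{R/J^m}\otimes_EM(\pi).
\]
The equality follows from the Artin--Rees lemma for the ideal $\fn$ and the
submodule $\Wbar_{R/J^m}\subset\cV_{R/J^m}^{\oplus d}$.

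The kernel of $\cW_R\to\Wbar_{R/J^m}$ is $\iota_R^{-1}(J^m\cV_R^{\oplus d})$. The
map $\iota_R$ is injective, because $R$ is flat over $\fX$. So this kernel lies in
$J^{m-c}\cW_R$, by Artin--Rees again. Outside the Steinberg case it is equal to
$J^m\cW_R$.
\end{proof}

\subsection{Finiteness properties}

\begin{lem}\label{lem:torsion}
The module $M_x(\pi)$ is killed by a power of $I$.
\end{lem}

\begin{proof}
Since $M_x$ is right exact, we may assume that $\pi=\pi_\sigma$, so that $\varpi$
kills $M_x(\pi)$. Every nonmaximal prime of $R$ is an intersection of primes
$\mathfrak p$ with $\dim R/\mathfrak p=1$. It is thus enough to show that every
such $\mathfrak p$ in the support of $M_x(\pi)$ contains $I$. The normalization of
$R/\mathfrak p$ is $k[[u]]$ for a finite field $k$. Let $\rho$ be the resulting
Galois representation over $k[[u]]$. We will show that the reductions
$\rho\bmod u^j$ all lie in a single $\cX_n$. Then $I^n$ maps to zero in $k[[u]]$,
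and so $I\subset\mathfrak p$.

If $\rhobar$ is irreducible, then $S\to k[[u]]$ kills the annihilator of
$M(\pi_\sigma)$. The claim follows from Theorems~\ref{thm:weights}(2)
and~\ref{thm:EG}(4).

Suppose that $\rhobar$ is reducible. Every finite length quotient of $\pi_\sigma$
in the block is a quotient of $\pi_\sigma/f$ for some $f$ prime to $T$. By
\eqref{eq:Mlimit} and Theorem~\ref{thm:weights}(1), the elements $g-\eta(g)$, for
$g$ in the inertia group, kill $eM(\pi_\sigma)$. By \eqref{eq:iota}, $M_x(\pi)$ is
a quotient of $\cV_R\otimes_{eEe}eM(\pi)$. Hence $\rho[1/u]$ has a nonzero
quotient on which inertia acts through $\eta$. After a finite extension of
$k((u))$, it has a quotient of rank one which is an unramified twist of $\eta$.
Then $\rho$ is an extension of $\chi_\lambda$ by $\chi'_\lambda$ for some
$\lambda\in k[[u]]^\times$, and Lemma~\ref{lem:bounded-ext} applies.
\end{proof}

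\begin{prop}\label{prop:stable}
For each $\pi\in\cA^\fp$, the system $(F_{\cX_n}(\pi))_n$ is eventually constant.
Its limit $F_0(\pi)\in\Coh(\cX)$ has completed stalks $M_x(\pi)$.
\end{prop}

\begin{proof}
There are only finitely many Steinberg closed points, so one constant $c$ works in
Proposition~\ref{prop:stalk} at all closed points, for $J=IR$. Let
$\Sigma_j\subset|\cX|$ be the support of the $j$th graded piece of
$F_{\cX_{j+1+c}}(\pi)$, for the filtration by powers of the ideal of $\cX_\red$.
This graded piece has completed stalks $I^jM_x(\pi)/I^{j+1}M_x(\pi)$. So a closed
point $x$ lies in $\Sigma_j$ if and only if $I^jM_x(\pi)\neq0$.

By Lemma~\ref{lem:torsion}, $\bigcap_j\Sigma_j$ contains no closed point, and so
it is empty. As $|\cX|$ is Noetherian, $\Sigma_0\cap\dots\cap\Sigma_n$ is empty
for some $n$. Then $I^nM_x(\pi)=0$ for every $x$. For $m\ge n+c$, the completed
stalks of $F_{\cX_m}(\pi)$ are therefore the $M_x(\pi)$, and the transition maps
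are isomorphisms.
\end{proof}

\begin{prop}\label{prop:compare}
For each $\rhobar$ there are isomorphisms
\[
F_0(\pi)|_{\fX_n}\cong(\cW\otimes_EM(\pi))|_{\fX_n},
\]
natural in $\pi$ and compatible as $n$ varies.
\end{prop}

\begin{proof}
For large $m$, restrict the following maps to $\fX_n$:
\[
\cW\otimes_EM(\pi)\longleftarrow\cV\otimes_{eEe}eM(\pi)
\xrightarrow{\ \beta\ }F_{\fX_m}(\pi)\longleftarrow F_0(\pi).
\]
Here $\beta$ is induced by the maps $\beta_B$ on charts of $\fX_m$. By
Propositions~\ref{prop:stalk} and~\ref{prop:stable}, the first, third and fourth
terms have completed stalk $M_x(\pi)/\fm^n$ at $x=\rhobar$, compatibly with the
arrows. Now $x$ is the only closed point of $\fX_n$. So the last arrow is an
isomorphism, and the other two are surjections with the same kernel. The resulting
isomorphism does not depend on $m$.
\end{proof}

Let $\cS=\varinjlim\Coh(\fX_n)$. By Lemma~\ref{lem:completion}, this is a Serre
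subcategory of both $\Coh(\cX)$ and $\Coh(\fX)$. The completion functors
\[
\kappa:\Coh(\cX)\to\Pro\cS,\qquad\kappa':\Coh(\fX)\to\Pro\cS
\]
are exact, by Artin--Rees. As $\rhobar$ varies, the functors $\kappa$ jointly
detect the vanishing of a sheaf. Proposition~\ref{prop:compare} says that
$\kappa F_0\cong\kappa'(\cW\otimes_EM(-))$.

\subsection{Passage to derived categories}

\begin{lem}\label{lem:acyclic}
If $N$ is a finitely generated $E$-module, then $\Tor_i^E(\cW,N)=0$ for $i\ge2$.
If $N=M(\cInd_{KZ}^GV)$ with $V$ finite, this also holds for $i=1$.
\end{lem}

\begin{proof}
We use the following observation twice. Suppose that $f\in\fm\End_E(N)$ is
injective and that $\Tor_i^E(\cW,N/f)=0$. Then $f$ is surjective on the coherent
sheaf $\Tor_i^E(\cW,N)$, which therefore vanishes by Nakayama's lemma.

The first assertion holds for $N$ of finite length, by
Theorem~\ref{thm:JNWE}(3). In general we argue by induction on the dimension of
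$N$ over $S$. We may divide $N$ by its $\fm$-power torsion, and then we apply the
observation to a nonzerodivisor in $\fm$.

It follows that the vanishing of $\Tor_1$ passes to submodules. It also passes to
extensions. By Theorem~\ref{thm:BL}(3), it remains to treat $N=M(\pi_\sigma)$ with
$\dim\sigma\ne p$. The ring $\End_E(N)/\fm$ is finite, so some nonzero $f\in\F[T]$
acts through $\fm\End_E(N)$. It acts injectively, because $M$ is exact. By the
observation, it suffices to show that $\Tor_1$ vanishes on each
$M(\pi_\sigma/(T-\lambda))$.

If $\pi_\sigma/(T-\lambda)$ is irreducible, this is Theorem~\ref{thm:JNWE}(3).
Otherwise it is a nonsplit extension of a character $\xi$ by
$\xi\otimes\mathrm{St}$, and we may assume that it lies in the block. The sheaf in
question is the kernel of the connecting map
\[
\Phi M(\xi)[-1]\to\Phi M(\xi\otimes\mathrm{St}).
\]
This map is nonzero, because $\Phi$ is faithful. A nonzero map of line bundles on
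an integral stack is injective.
\end{proof}

Call $\pi\in\cA^\fp$ \emph{acyclic} if $\Tor_1^E(\cW,M(\pi))=0$ for every
$\rhobar$, over every finite extension of $\F$. By Lemma~\ref{lem:acyclic}, the
acyclic objects are closed under subobjects and extensions, and every object of
$\cA^\fp$ is a quotient of one. So $D^b(\cA^\fp)$ is the quotient of the
dg~category of bounded complexes of acyclic objects by the exact complexes. By
Proposition~\ref{prop:compare}, $F_0$ preserves exactness of such complexes.

\begin{defn}
The functor $\Fun:D^b_\fp(\cA)\to D^b_\coh(\cX)$ is obtained by applying $F_0$
termwise to bounded complexes of acyclic objects.
\end{defn}

It is an exact $\cO$-linear functor of stable $\infty$-categories. It has
amplitude $[-1,0]$, since every object of $\cA^\fp$ has a two-term acyclic
resolution, and it takes each $\cInd_{KZ}^GV$ to a sheaf. For every $\rhobar$ we
have an isomorphism
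\begin{equation}\label{eq:derived-compare}
\kappa\circ\Fun\cong\kappa'\circ\Phi\circ M:\ D^b(\cA^\fp)\to D^b(\Pro\cS).
\end{equation}

\subsection{Localization over the Hecke algebra}
Let $\pi=\pi_\sigma$ and $\pi'=\pi_{\sigma'}$, with $\dim\sigma'>1$. Put
$\cF=\Fun(\pi)$ and $\cG=\Fun(\pi')$. We let $\F[T]=\End_G(\pi')$ act on $\Ext$
groups through the second variable.

\begin{lem}\label{lem:fg}
Each $\Ext^i_\cA(\pi,\pi')[1/T]$ is finitely generated over $\F[T^{\pm1}]$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:BL}(4) and the Iwasawa decomposition, the restriction of
$\pi'[1/T]$ to $KZ$ is $\tau\otimes_\F\F[T^{\pm1}]$ for an admissible
representation $\tau$. In a locally Noetherian category, $\Ext^i$ out of a
Noetherian object commutes with filtered colimits. Frobenius reciprocity therefore
gives
\[
\Ext^i_\cA(\pi,\pi')[1/T]=\Ext^i_{KZ,\zeta}(\sigma,\tau)\otimes_\F\F[T^{\pm1}].
\]
The first factor on the right is finite, since $\tau$ has a resolution by
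admissible injectives.
\end{proof}

\begin{lem}\label{lem:free}
For each $i$ there is a nonzero $h\in\F[T]$ such that $\Ext^i_\cX(\cF,\cG)[1/h]$
is a free $\F[T,1/h]$-module, possibly of infinite rank.
\end{lem}

\begin{proof}
Choose $n$ such that $\cF$ and $\cG$ are sheaves on $\cX_n$. Let $\cY_0$ be the
relative spectrum of the subalgebra of $\mathcal{E}nd(\cG)$ generated by
$\cO_{\cX_n}$ and $T$. It is finite over $\cX_n$, it maps to $\Spec\F[T]$, and
$\cG$ is a faithful coherent module on it. Let $\eta$ be the character attached to
$\sigma'$, choose $h$ as for Lemma~\ref{lem:affine}, and let $\cY\subset\cY_0$ be
the locus where $h\ne0$.

We check the hypothesis of Lemma~\ref{lem:affine}. Let $y$ be a point of $\cY$
over a finite field, which we may take to be $\F$, and put $\lambda=T(y)$. The
sheaf $\cG/(T-\lambda)=F_0(\pi'/(T-\lambda))$ has nonzero fibre at $\rho_y$. By
Proposition~\ref{prop:compare} and \eqref{eq:iota}, this fibre is a quotient of
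$\rho_y\otimes_{eEe}eM(\pi'/(T-\lambda))$. The dual of the latter embeds into
$\Hom_{G_{\Qp}}(\rho_y,\chi_\lambda)$, by Theorem~\ref{thm:weights}(1). So
$\rho_y$ surjects onto $\chi_\lambda$.

For $m\ge n$, the sheaves $\mathcal{E}xt^j_{\cX_m}(\cF,\cG)$ are coherent modules
on $\cY_0$. By Lemma~\ref{lem:affine}, their higher cohomology vanishes after
inverting $h$. The local-to-global spectral sequence then gives
\[
\Ext^i_{\cX_m}(\cF,\cG)[1/h]
=\Gamma\bigl(\cX_m,\mathcal{E}xt^i_{\cX_m}(\cF,\cG)\bigr)[1/h]
\hookrightarrow\Ext^i_{A/I^m}(\cF_A,\cG_A)[1/h],
\]
where $\cF_A$ and $\cG_A$ are the pullbacks to our cover. Pass to the colimit over
$m$. The groups $\Ext^i_{A/I^m}$ converge to $\Ext^i$ in the category of finitely
generated $I$-power torsion modules, which is $\Ext^i_A$ by Artin--Rees. Hence
\[
\Ext^i_\cX(\cF,\cG)[1/h]\hookrightarrow\Ext^i_A(\cF_A,\cG_A)[1/h].
\]
The target is a finitely generated module over $(A/(I^n,\varpi))[T,1/h]$, an
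$\F[T]$-algebra of finite type. By Grothendieck's generic freeness theorem, it is
free over $\F[T,1/h]$ once $h$ is replaced by a suitable multiple. A submodule of
a free module over a principal ideal domain is free.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C(\pi,\pi')$ be the cone of
\[
\RHom_\cA(\pi,\pi')\to\RHom_\cX(\Fun\pi,\Fun\pi').
\]
It is exact in each variable, so it suffices to show that it vanishes for
$\pi,\pi'\in\cA^\fp$.

\emph{Step 1: $\pi'$ has finite length.} We may assume that $\pi'$ lies in the
block of some $\rhobar$. By \eqref{eq:derived-compare}, the completions of
$\Fun\pi'$ at all other closed points vanish. So its cohomology lies in $\cS$. The
same is true of $\Phi M(\pi')$, because a power of $\fm$ kills $M(\pi')$.

We consider morphisms from $\pi$ to shifts of $\pi'$, and their images under the
functors in \eqref{eq:derived-compare}. By Lemma~\ref{lem:pro}, both $\kappa$ and
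$\kappa'$ are bijective on the relevant morphisms. So is $\Phi$, by
Theorem~\ref{thm:JNWE}(1). Finally, \eqref{eq:Mlimit} identifies the exact functor
$M$ with completion along the finite length objects of the block, whose
Pro-category is the category of compact $E$-modules. Between finitely generated
modules, $\Ext$ groups in that category are the usual ones, as one sees from
resolutions by finitely generated free modules. So Lemma~\ref{lem:pro} applies to
$M$ as well. It follows that $\Fun$ is bijective on these morphisms, and so
$C(\pi,\pi')=0$.

\emph{Step 2: $\pi=\pi_\sigma$ and $\pi'=\pi_{\sigma'}$, with $\dim\sigma'>1$.}
For every nonzero $f\in\F[T]$ we have $C(\pi,\pi'/f)=0$ by Step~1. So
$H^i=H^iC(\pi,\pi')$ is a vector space over $\F(T)$. Choose $h$ as in
Lemma~\ref{lem:free}, divisible by $T$, and put $\Lambda=\F[T,1/h]$. We have an
exact sequence of $\Lambda$-modules
\[
\Ext^i_\cA(\pi,\pi')[1/h]\to\Ext^i_\cX(\cF,\cG)[1/h]\to H^i\to
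\Ext^{i+1}_\cA(\pi,\pi')[1/h].
\]
The outer terms are finitely generated by Lemma~\ref{lem:fg}, and the second term
is free. Neither a finitely generated nor a free $\Lambda$-module has a nonzero
divisible submodule. So the last map vanishes, and $H^i$ is the quotient of a free
module by a finitely generated submodule. Such a quotient is the direct sum of a
free module and a finitely generated one. Since $H^i$ is divisible, it is zero.

\emph{Step 3: the general case.} Keep $\pi'$ as in Step~2. For every
$\pi\in\cA^\fp$, the complex $C(\pi,\pi')$ lies in degrees $\ge-1$, because
$\Fun\pi$ lies in degrees $\le0$ and $\Fun\pi'$ is a sheaf. Choose an exact
sequence $0\to\pi_1\to\cInd_{KZ}^GV\to\pi\to0$. Step~2 gives
$C(\pi,\pi')\cong C(\pi_1,\pi')[-1]$, and iterating shows that $C(\pi,\pi')=0$. By
Theorem~\ref{thm:BL}(1) and (3), every object of $\cA^\fp$ is a successive
extension of such $\pi'$ and of representations of finite length. Hence $\Fun$ is
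fully faithful.

It remains to pass to unbounded complexes. The Ind-extension of $\Fun$ is fully
faithful, so we only need the identification $D(\cA)=\Ind D^b_\fp(\cA)$. The
Bruhat--Tits tree gives every object of $\cA$ a two-term resolution by compact
inductions from $KZ$ and from the normalizer of an Iwahori subgroup. Both groups
contain $\mathrm{Iw}_1Z$ with index prime to $p$, where $\mathrm{Iw}_1$ is the
pro-$p$ Iwahori subgroup. As $p\ge5$, the $p$-adic analytic group
$\mathrm{Iw}_1Z/Z$ is torsion-free, and so it has finite cohomological dimension.
Therefore $\cA$ has finite global dimension, and $D(\cA)$ is the homotopy category
of complexes of injectives. By \cite[Prop.~2.3]{Kr}, for a locally Noetherian
category this homotopy category is compactly generated, and its compact objects
form the bounded derived category of Noetherian objects. This completes the proof.
\end{proof}

\begin{rem}
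Granting the results of \cite{DEG}, our functor is isomorphic to the one
constructed there. Indeed, their lattice $D^\natural\boxtimes\Pone$ is open and
$G$-stable, so it contains $L_B$. This gives a map from $F_0$ to the degree zero
part of their functor. By \cite[\S5.2]{DEG}, over a versal ring their lattice is
the image of $\beta$, so this map is an isomorphism on completed stalks. Both
derived functors are computed from resolutions by compact inductions. This
comparison is not used in our proof.
\end{rem}

\appendix
\section{Category theory}

\subsection{Completion along a Serre subcategory}
Let $\cS$ be a Serre subcategory of a small abelian category $\cC$. The completion
functor $\kappa:\cC\to\Pro\cS$ sends an object to the system of its quotients that
lie in $\cS$. The following lemma is standard.

\begin{lem}\label{lem:pro}
Suppose that $\kappa$ is exact. If $N,N'\in D^b(\cC)$ and the cohomology of $N'$
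lies in $\cS$, then
\[
\Hom_{D^b(\cC)}(N,N')\xrightarrow{\ \sim\ }
\Hom_{D^b(\Pro\cS)}(\kappa N,\kappa N').
\]
\end{lem}

\begin{proof}
The extension of $\kappa$ to $\Pro\cC$ is exact, and it is left adjoint to the
exact inclusion $j:\Pro\cS\to\Pro\cC$. The adjunction therefore passes to bounded
derived categories. The unit $N'\to j\kappa N'$ is an isomorphism on cohomology,
so the right-hand side is $\Hom_{D^b(\Pro\cC)}(N,N')$. Finally, the functor
$D^b(\cC)\to D^b(\Pro\cC)$ is fully faithful, by the dual of
\cite[Thm.~15.3.1]{KS}.
\end{proof}

\end{document}
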